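\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Eventual regularity of the Mullins--Sekerka flow]{Eventual regularity of the Mullins--Sekerka flow in all dimensions}
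\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an $\eps$-regularity theorem for flat flow solutions of the two-phase Mullins--Sekerka problem in the flat torus of any dimension. If at some time the flow is close to a smooth set in volume and in perimeter, then after a short waiting time it is a smooth classical solution. As a consequence, in a large torus, a flow whose perimeter falls below that of two equal balls of the same total volume becomes smooth in finite time and converges to a ball exponentially fast in every $C^k$-norm. Convergence of the perimeters in the minimizing movements scheme is not assumed. The proof uses no comparison principle and no parabolic monotonicity formula. We compare the flow with a sequence of smooth solutions, each a small correction of the previous one, and show that the relative entropy reaches zero in finite time.
\end{abstract}

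\maketitle
\tableofcontents

\section{Introduction}

We study the regularity and the long time behavior of weak solutions of the two-phase Mullins--Sekerka flow of sets $\{E_t\}_{t\ge0}$ in the flat torus $\T=\R^{n+1}/\mathbb Z^{n+1}$, $n\geq1$,
\begin{equation}\label{eq:MS}
V_t=[\pa_\nu u]\ \text{ on }\pa E_t,\qquad \Delta u=0\ \text{ in }\T\setminus\pa E_t,\qquad u=\HH_{E_t}\ \text{ on }\pa E_t .
\end{equation}
Here $V_t$ is the outer normal velocity, $\HH_{E_t}$ is the sum of the principal curvatures, and $[\pa_\nu u]$ is the normal derivative from outside minus the one from inside. Like the volume-preserving mean curvature flow, \eqref{eq:MS} is a gradient flow of the perimeter at fixed volume. It models coarsening and is the sharp interface limit of the Cahn--Hilliard equation \cite{ABC,Chen}. Smooth solutions exist for a short time \cite{ES}, and for all times near a ball or a strictly stable set \cite{AFJM,DK,ES2}. Since components may vanish, collide or pinch off, general data call for a weak solution. We use the flat flow, that is, a limit of the minimizing movements scheme of Luckhaus--Sturzenhecker \cite{LS}; see also \cite{HS,Ro}. The definition is recalled in Section \ref{sec:flat}.

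For $n\le2$ the asymptotics of both volume-preserving flows were studied by Julin--Morini--Ponsiglione--Spadaro \cite{JMPS} and Julin--Morini--Oronzio--Spadaro \cite{JMOS}. Their results give exponential convergence to a union of balls in weak topologies and leave open whether the flow ever becomes smooth. For the volume-preserving mean curvature flow with $n\le 2$ this was recently settled by Arya--Jeon--Julin \cite{AJJ}, through a version of Brakke's $\eps$-regularity theorem \cite{Bra} which rests on touching the interface with barriers and on the Li--Yau inequality.

The flow \eqref{eq:MS} is nonlocal and of third order. It has no comparison principle, and no analogue of Brakke's inequality or of Huisken's monotonicity formula is known for it. The closest results we know of are due to Otto--Schubert--Westdickenberg \cite{OSW}, who show that BV solutions relaxing to a plane eventually become Lipschitz graphs, and to Fischer--Hensel--Laux--Simon \cite{FHLS}, who prove weak-strong uniqueness. Both are restricted to $n\le2$, where a bound on the dissipation turns a nearly flat interface into a graph by elliptic regularity theory \cite{All,Sch}.

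We prove eventual regularity for \eqref{eq:MS} in every dimension.

\begin{theorem}\label{mainthm}
For every $n\ge1$ and $M>0$ there is $r_0>0$ with the following property. Let $\{E(t)\}_{t\ge0}$ be a flat flow of \eqref{eq:MS} whose initial set satisfies $|E_0|=|B_r|$ and $P(E_0)\le Mr^n$ with $r\le r_0$, and suppose that
\begin{equation}\label{eq:threshold}
\liminf_{t\to\infty}P(E(t))<2^{\frac1{n+1}}P(B_r).
\end{equation}
Then there are $T_0>0$ and $x_0\in\T$ such that $E(t)$ is a smooth classical solution of \eqref{eq:MS} on $(T_0,\infty)$, with
\[
\pa E(t)=\{x_0+(r+a(x,t))x: x\in\Sp^n\},\qquad \|a(\cdot,t)\|_{C^k(\Sp^n)}\le C_ke^{-c_kt}
\]
for every $k$ and all $t\ge T_0+1$.

The same holds with $F$ in place of the ball if \eqref{eq:threshold} is replaced by the assumption that, along one sequence $t_j\to\infty$, the sets $E(t_j)$ converge in $L^1$ to a union $F$ of balls with disjoint closures.
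\end{theorem}

After scaling, $r\le r_0$ says that the torus is large. This is the setting of \cite{JMOS}, and it excludes other equilibria such as cylinders. Theorem \ref{mainthm} follows from an $\eps$-regularity theorem which holds near any smooth set, whether or not it is an equilibrium. We write $\bar P(t)$ for the limit of the perimeters of the time-discrete approximations, so that $\bar P(t)\ge P(E(t))$ and $\bar P(0)=P(E_0)$. We write $F_a$ for the set bounded by the normal graph of a function $a$ over $\pa F$.

\begin{theorem}\label{thm:eps}
Let $F\subset\T$ be a smooth open set with nonempty boundary, let $F_{a_0(t)}$ be the classical solution starting from $F$, and let $m\ge8$. There are $T,\eps_0,\alpha,C>0$, depending only on $F$ and $m$, such that the following holds. If a flat flow of \eqref{eq:MS} satisfies
\[
|E(t_0)\Delta F|\le\eps\qquad\text{and}\qquad \bar P(t_0)\le P(F)+\eps
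\]
for some $t_0\ge0$ and $0<\eps\le\eps_0$, then on $[t_0+C\eps^\alpha,t_0+T]$ it is a smooth classical solution $E(t)=F_{a(t)}$, and there
\[
\bar P(t)=P(E(t)),\qquad \|a(t)-a_0(t-t_0)\|_{C^m(\pa F)}\le C\eps^\alpha .
\]
\end{theorem}

The set $E(t_0)$ may have infinitely many components or handles, so a waiting time cannot be avoided. The identity $\bar P=P(E(\cdot))$, which is a hypothesis in \cite{LS}, is here part of the conclusion. As far as we know, both theorems are new already for $n=1,2$. Theorem \ref{thm:eps} also applies to the other equilibria in the torus, with no restriction on the volume and no stability assumption.

\begin{theorem}\label{thm:cluster}
Let $\{E(t)\}_{t\ge0}$ be a flat flow of \eqref{eq:MS}. Assume that $|E(t_j)\Delta F|\to0$ and $\bar P(t_j)\to P(F)$ for a sequence $t_j\to\infty$ and a smooth set $F$. Then $F$ has constant mean curvature, the flow is a smooth classical solution for all large times, and $E(t)\to F$ in every $C^k$. If $F$ is a union of equal balls, the convergence is exponential.
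\end{theorem}

\begin{remark}
By Proposition \ref{prop:balls}, the only case in the setting of Theorem \ref{mainthm} that we do not cover is when every cluster point of the flow contains two tangent balls. We make no claim about that case.
\end{remark}

\subsection{Outline of the proof}
An $\eps$-regularity theorem is usually proved by fixing a point and improving the flatness in smaller and smaller cylinders. This requires localized estimates, which we do not have. We work instead with the whole interface, and improve the smooth solution with which it is compared. The distance between the two is measured by the relative entropy $\E$ of \cite{FHLS}, which we call the excess.

There are two estimates. The first one (Proposition \ref{prop:stab}) says that the excess with respect to a smooth solution stays comparable to its initial value, and that it controls the time integral of a relative dissipation $\D$. The second one (Theorem \ref{thm:decay}) concerns a fixed time. It says that if $\E+\D$ is smaller than a high power of $r$, then a correction of the smooth set at length scale $r$ reduces the excess to $Cr(\E+\D)$. In a time interval of length $\sqrt r$ there is a time at which $\D\le C\E/\sqrt r$, so the correction gains a factor $C\sqrt r$. We restart the smooth solution from the corrected set and repeat with a smaller $r$. The waiting times and the corrections are summable, and therefore the excess vanishes after a finite time.

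The difficulty in high dimensions is that small dissipation does not make the interface a graph: a droplet of radius $\rho$ contributes only about $\rho^{n-3}$ to it. In the first estimate we replace the graph property by two facts. The points where the interface has low density form a set whose \emph{capacity} is controlled by the dissipation, and the potential is harmonic off the \emph{reduced} boundary in a fine sense. The latter is available only in the limit of the scheme. In the second estimate we have to rule out additional sheets, and for this we go back to the discrete sets, whose boundaries have multiplicity one.

The tools at a fixed time are adaptations of known ones. They are Allard's Caccioppoli inequality and two-point argument \cite{All,SimBook}, Sch\"atzle's use of the elliptic monotonicity formula with a Sobolev potential \cite{Sch}, and Lipschitz approximation by slicing as in \cite{DLS}. To identify the cluster points in Theorem \ref{mainthm} we use the torsion function, following Ros \cite{Ros}, Weinberger \cite{Wei} and Ciraolo--Maggi \cite{CM}.

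\section{Set-up and statement of the excess decay}

We denote by $P(E)$, $\pa^*E$ and $\nu_E$ the perimeter, the reduced boundary and the outer normal of a set $E\subset\T$. The norm of $L^2(\T)$ is $\|\cdot\|$, and for $g$ with mean zero $\|g\|_{-1}=\|\nabla\Delta^{-1}g\|$. For $p\in\Sp^n$ we set $\Div_pX=\Div X-p\cdot DX\,p$ and $\nabla_p\varphi=\nabla\varphi-(p\cdot\nabla\varphi)p$. When $p$ is the normal of a surface we write $\Div_\tau$ and $\nabla_\tau$. Integrals over surfaces are taken with respect to $\Ha^n$.

\subsection{The flat flow solution}\label{sec:flat}
Let $E_0$ be a set of finite perimeter with $0<|E_0|<1$ and let $h>0$. Put $E^h_0=E_0$, and let $E^h_k$ be a solution of
\begin{equation}\label{eq:min}
\min\Big\{P(E')+\frac1{2h}\|\chi_{E'}-\chi_{E^h_{k-1}}\|_{-1}^2:\ |E'|=|E_0|\Big\}.
\end{equation}
The Euler--Lagrange equation provides $u^h_k\in C^{1,1/2}(\T)$, whose mean is the Lagrange multiplier, such that $h\Delta u^h_k=\chi_{E^h_k}-\chi_{E^h_{k-1}}$ and
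\begin{equation}\label{eq:EL}
\int_{\pa^*E^h_k}\Div_\tau X=\int_{E^h_k}\Div(u^h_kX)\qquad\text{for all }X\in C^1(\T;\R^{n+1}).
\end{equation}
The set $E^h_k$ is an almost minimizer of the perimeter. Hence it has an open representative whose boundary is $C^{3,1/2}$ outside a closed set of dimension at most $n-7$, see \cite{Mag}.

We set $E^h(t)=E^h_k$ and $u^h(t)=u^h_k$ for $t\in[kh,(k+1)h)$, with $u^h_0=0$. Comparison with $E^h_{k-1}$ in \eqref{eq:min} shows that $P(E^h(t))$ is nonincreasing and that for $t+h\le t'$
\begin{equation}\label{eq:diss}
\int_{t+h}^{t'}\|\nabla u^h\|^2+\frac{\|\chi_{E^h(t')}-\chi_{E^h(t)}\|_{-1}^2}{t'-t+h}\le4\big(P(E^h(t))-P(E^h(t'))\big).
\end{equation}
Mollification gives, for sets of equal volume, the interpolation inequality
\begin{equation}\label{eq:interp}
|E\Delta E'|\le C\big(P(E)+P(E')\big)^{2/3}\|\chi_E-\chi_{E'}\|_{-1}^{2/3}.
\end{equation}
To bound the multiplier we argue as in \cite{Chen}. Let $E=E^h_k$, let $\varrho_\sigma$ be a mollifier at scale $\sigma=c(n)|E|(1-|E|)/P(E_0)$, and let $X=\nabla\Delta^{-1}(\chi_E*\varrho_\sigma-|E|)$. Then $\int_E\Div X\ge\frac12|E|(1-|E|)$ and $|DX|\le C(n)\sigma^{-n-1}|E|$, so \eqref{eq:EL} gives
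\begin{equation}\label{eq:mean}
\Big|\int_\T u^h_k\Big|\le\frac{C(n)P(E_0)^{n+2}}{|E_0|^{n+1}(1-|E_0|)^{n+2}}+C(E_0)\|\nabla u^h_k\|.
\end{equation}

\begin{definition}
A \emph{flat flow} of \eqref{eq:MS} is a family $\{E(t)\}_{t\ge0}$ such that, along some sequence $h\to0$, we have $E^h(t)\to E(t)$ in $L^1$ for all $t\ge0$.
\end{definition}

By \eqref{eq:diss} and \eqref{eq:interp} flat flows exist, they are continuous in $L^1$, and the convergence is locally uniform in $t$. By Helly's theorem we may assume that $P(E^h(t))\to\bar P(t)$ for every $t$, where $\bar P$ is nonincreasing. From now on $h\to0$ always means along such a sequence.

The following notion covers both the discrete sets and their limit.

\begin{definition}
A triple $(E,\V,u)$ is \emph{admissible} if $E$ has finite perimeter, $u\in H^1(\T)$, and $\V$ is a finite nonnegative measure on $\T\times\Sp^n$ such that for all $X\in C^1(\T;\R^{n+1})$
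\begin{equation}\label{eq:GT}
\int X\cdot p\,d\V=\int_E\Div X,\qquad \int\Div_pX\,d\V=\int_E\Div(uX).
\end{equation}
We denote by $\mu$ the projection of $\V$ to $\T$. The first identity implies $\mu\ge\Ha^n\llcorner\pa^*E$.
\end{definition}

Let $\V_E$ be the image of $\Ha^n\llcorner\pa^*E$ under $y\mapsto(y,\nu_E(y))$. Then $(E^h_k,\V_{E^h_k},u^h_k)$ is admissible for $k\geq1$. After passing to a subsequence, $u^h\rightharpoonup u$ in $L^2_{\rm loc}([0,\infty);H^1)$ and $\V_{E^h(t)}\,dt\rightharpoonup\V_t\,dt$. We can pass to the limit in \eqref{eq:GT} because $\chi_{E^h}$ converges strongly. Thus for almost every $t$
\begin{equation}\label{eq:limit}
(E(t),\V_t,u(t))\ \text{is admissible},\qquad\mu_t(\T)=\bar P(t),\qquad \frac d{dt}\chi_{E(t)}=\Delta u(t),
\end{equation}
where the derivative exists in the norm of $H^1(\T)^*$.

\subsection{Reference sets and the excess}
Until Section \ref{sec:balls} we fix $F$ and $m$ as in Theorem \ref{thm:eps}. We put $\Sigma=\pa F$ and denote by $\|\cdot\|_m$ the norm of $C^{m,1/2}(\Sigma)$. For a small $\ell>0$ we use the coordinates $(x,z)\mapsto x+z\nu_F(x)$, $x\in\Sigma$, $|z|<4\ell$. We write $j(x,z)\,dx\,dz$ for the volume element and $\pi(x,z)=x$. The set $F_a$ equals $\{z<a(x)\}$ in this tube and agrees with $F$ outside it.

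We need the local theory of classical solutions in the following form.

\begin{proposition}\label{prop:ES}
There are $\delta,L>0$ and $T\in(0,1)$ such that every $a(0)\in C^\infty(\Sigma)$ with $\|a(0)\|_m\le2\delta$ is the initial value of a unique $a\in C^\infty(\Sigma\times[0,T])$ for which $F_{a(t)}$ solves \eqref{eq:MS}. Two such solutions satisfy
\[
\|a(t)-\tilde a(t)\|_m\le L\|a(0)-\tilde a(0)\|_m\qquad\text{for }t\in[0,T].
\]
Moreover, a classical solution which is continuous in $C^{m,1/2}(\Sigma)$ is smooth after its initial time.
\end{proposition}

This is the theory of Escher--Simonett \cite{ES}; for the torus see also \cite{AFJM,DK}. The equation for $a$ is quasilinear and parabolic, with maximal regularity in the little H\"older spaces. Hence \cite{Ang} the solution is smooth for $t>0$, and it depends smoothly on $a(0)\in h^{3+1/2}$ as an element of $C([0,T];h^{3+1/2})$. The higher norms follow from translation invariance, by the usual argument \cite{EM,Pro}. Indeed, let $a^y$ be the height function of $F_a+y$. The first derivatives of $a^y$ in $y$ at $0$ determine $\nabla a$. Inductively, the $(m-3)$-jet of $y\mapsto a^y\in h^{3+1/2}$ at $0$ and $a\in h^{m+1/2}$ are locally Lipschitz functions of each other. Since the solution map commutes with $a\mapsto a^y$, the chain rule applies.

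A \emph{reference set} is a set $S=F_a$ with $a$ smooth and $\|a\|_m\le2\delta$. We let $s=z-a(x)$, truncated at $\pm3\ell$ and extended to $\T$ by these constants. Where $|s|<3\ell$ we let $\nn=\nabla s/|\nabla s|$. We decrease $\delta$ so that $2\delta<\ell$ and $|\nn-\pa_z|\le\frac1{20}$. Unless stated otherwise, constants depend only on $F$ and $m$.

Fix three smooth functions of one variable:
\begin{itemize}
\item $\omega\in C_c^\infty(-2\ell,2\ell)$, with $\omega=1$ on $[-\ell,\ell]$;
\item $\zeta\in C_c^\infty(-2\ell,2\ell)$, with $\zeta(s)=1-s^2$ on $[-\ell,\ell]$ and $0\le\zeta\le1-\ell^2$ elsewhere;
\item $\vartheta$ odd and nondecreasing, with $\vartheta(s)=s$ on $[-\ell,\ell]$ and constant on $[2\ell,\infty)$.
\end{itemize}
Put $\xi=\zeta(s)\nn$ and $\phi=\Div\xi-\vartheta(s)$, and note that $\phi=\HH_S$ on $\pa S$. The \emph{excess} of $E$ with respect to $S$ is
\begin{equation}\label{eq:excess}
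\begin{split}
\E(E|S)&=\int_{\pa^*E}(1-\xi\cdot\nu_E)+\int_{E\Delta S}|\vartheta(s)|\\
&=P(E)-P(S)-\int_\T(\chi_E-\chi_S)\phi .
\end{split}
\end{equation}
The excess of an admissible triple is obtained by integrating $1-\xi\cdot p$ against $\V$ in the first line. It equals $\E(E|S)+\mu(\T)-P(E)$. For a flat flow we set
\[
\E(t|S)=\lim_{h\to0}\E(E^h(t)|S)=\bar P(t)-P(S)-\int_\T(\chi_{E(t)}-\chi_S)\phi ,
\]
which for almost every $t$ is the excess of the triple in \eqref{eq:limit}. Since $1-\xi\cdot p=\frac12|p-\xi|^2+\frac12(1-|\xi|^2)$, and since $|\{|s|<\sigma\}|\le C\sigma$, we have
\begin{equation}\label{eq:coerc}
C^{-1}(1-\xi\cdot p)\le|p-\xi|^2+s^2\le C(1-\xi\cdot p),\qquad|E\Delta S|\le C\E(E|S)^{1/2}.
\end{equation}

Next we define the relative dissipation. Let $v$ be harmonic in $\T\setminus\pa S$ with $v=\HH_S$ on $\pa S$, and let $V_S=[\pa_\nu v]$. Then $\|v\|_{W^{1,\infty}}\le C$ and $\int\nabla v\cdot\nabla\psi=-\int_{\pa S}V_S\psi$ for $\psi\in H^1(\T)$. Put
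\[
\Y=\frac{\omega(s)}{j}\,\pa_z,\qquad\B=b(x)\Y ,
\]
where $b$ is chosen so that $\B\cdot\nu_S=V_S$ on $\pa S$. Both fields are divergence free in $\{|s|\le\ell\}$, and for Lipschitz $f$ with $|f|\le\ell$
\begin{equation}\label{eq:flux}
\int_{F_{a+f}}\Div(\psi\Y)=\int_\Sigma\psi(x,a+f)\,dx .
\end{equation}
In particular $\int_E\Div\Y\ge\frac12\Ha^n(\Sigma)$ when $|E\Delta S|$ is small. Since $\int_S\Div\B=\int_{\pa S}V_S=0$, we also have
\begin{equation}\label{eq:divB}
\Big|\int_E\Div\B\Big|\le C\E(E|S).
\end{equation}
Let $\beta=-\int_E\Div\B/\int_E\Div\Y$, and let $\tilde u=\tilde u(E|S)$ be the function with mean zero such that
\begin{equation}\label{eq:utilde}
\int_\T\nabla\tilde u\cdot\nabla\psi=-\int_E\Div\big(\psi(\B+\beta\Y)\big)\qquad\text{for all }\psi\in H^1(\T).
\end{equation}
Thus $\Delta\tilde u$ is the time derivative that $\chi_E$ would have if $E$ were transported along with $S$, keeping its volume. The \emph{relative dissipation} is
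\[
\D(E,u|S)=\|\nabla(u-\tilde u(E|S))\|^2 .
\]

\subsection{Stability and excess decay}
We can now state the two main estimates. They are proved in Sections \ref{sec:stab} and \ref{sec:decay}.

\begin{proposition}\label{prop:stab}
There is $\eps_1>0$ such that the following holds. Let $S(t)$, $t\in[t_1,t_2]$, be a smooth solution of \eqref{eq:MS} consisting of reference sets, with $t_2-t_1\le1$. If a flat flow satisfies $\E(t_1|S(t_1))\le\eps_1$, then
\[
\sup_{t\in[t_1,t_2]}\E(t|S(t))+\int_{t_1}^{t_2}\liminf_{h\to0}\D(E^h(t),u^h(t)|S(t))\,dt\le C\,\E(t_1|S(t_1)).
\]
\end{proposition}

\begin{theorem}\label{thm:decay}
Let $\kappa=2m+3n+8$. There is $r_1\in(0,\delta)$ such that the following holds for $0<r\le r_1$. Let $(E,\V_E,u)$ be admissible, let $S=F_a$ be a reference set with $\|a\|_m\le\delta$, and suppose that
\[
\E(E|S)+\D(E,u|S)\le Z\le r^\kappa .
\]
Then there is $g\in C^\infty(\Sigma)$, with $\|g\|_m\le r$ and $\|g\|_{C^l}\le C(l,r)$ for all $l$, such that
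\[
\E(E|F_{a+g})\le CrZ .
\]
\end{theorem}

\section{Preliminary results}

In this section $(E,\V,u)$ is an admissible triple. We begin with density estimates. Fix a smooth nonincreasing $\gamma\ge0$, which is constant on $[0,\frac12]$ and vanishes on $[1,\infty)$, with $\int_{\R^n}\gamma(|y|)\,dy=1$. For $\rho<\frac14$, a $C^1$ weight $0\le\varphi\le1$ and $w\in H^1(\T)$ put
\[
I_\varphi(x,\rho)=\rho^{-n}\int\gamma\Big(\frac{|y-x|}\rho\Big)\varphi\,d\mu(y),\qquad\mm_w(x,\rho)=\fint_{B_\rho(x)}(|w|+\rho|\nabla w|),
\]
and write $I=I_1$. If $x\in\pa^*E$, then $\liminf_{\rho\to0}I_\varphi(x,\rho)\ge\varphi(x)$. The field $X(y)=\varphi\,\gamma(|y-x|/\rho)(y-x)$ satisfies
\[
\Div_pX\ge-\rho^{n+1}\varphi\,\pa_\rho\big(\rho^{-n}\gamma(|y-x|/\rho)\big)-\rho\,\gamma\,|\nabla_p\varphi| .
\]
Hence \eqref{eq:GT} gives, with a dimensional constant,
\begin{equation}\label{eq:mono}
\pa_\rho I_\varphi(x,\rho)\ge-C(1+\rho\|\nabla\varphi\|_\infty)\mm_u(x,\rho)-\frac C{\rho^{n}}\int_{B_\rho(x)\times\Sp^n}|\nabla_p\varphi|\,d\V .
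\end{equation}
We also record that, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\mm_w(x,\rho)\ge\frac\eta{\sqrt{r\rho}}\quad\Longrightarrow\quad\rho^n\le\frac{Cr}{\eta^2}\int_{B_\rho(x)}(w^2+|\nabla w|^2).
\end{equation}

\begin{lemma}\label{lem:dens}
There are dimensional constants $c_0,C>0$ such that the following holds. Let $w\in H^1(\T)$ with $\|u-w\|_{W^{1,\infty}}\le\Lambda$, let $r\le c_0/(1+\Lambda)$, and put $Q(x)=\int_0^r\mm_w(x,\rho)\,d\rho$.
\begin{itemize}
\item[(i)] The function $Q$ is lower semicontinuous and $\|Q\|_{H^1}\le Cr\|w\|_{H^1}$. If $x\in\pa^*E$ and $Q(x)\le c_0$, then $\mu(B_\rho(x))\ge c_0\rho^n$ for all $\rho\le r$.
\item[(ii)] $\mu\big(\{x\in\pa^*E:\mu(B_{10r}(x))\le c_0r^n\}\big)\le Cr\|w\|_{H^1}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Lower semicontinuity follows from Fatou's lemma. We have $Q=k_0*|w|+k_1*|\nabla w|$, where $k_i=\int_0^r\rho^i\chi_{B_\rho}/|B_\rho|\,d\rho$. Since $\|k_0\|_{L^1}=r$ and $\|k_1\|_{W^{1,1}}\le Cr$, the $H^1$-bound follows. For $x\in\pa^*E$ and $\rho\le r$, \eqref{eq:mono} gives $I(x,\rho)\ge1-C(Q(x)+\Lambda r)$. This proves (i).

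Let $x$ belong to the set in (ii). For $c_0$ small, $I(x,\cdot)\le\frac14$ on $[r,10r]$. Let $\sigma\in(0,r)$ be the largest radius below $r$ with $I(x,\sigma)=\frac12$. By \eqref{eq:mono}, $\int_\sigma^r\mm_w(x,\rho)\,d\rho\ge c$, so there is $\rho\in[\sigma,r]$ with $\mm_w(x,\rho)\ge\frac c2(r\rho)^{-1/2}$. Since $I(x,10\rho)\le\frac12$, \eqref{eq:CS} gives
\[
\mu(B_{5\rho}(x))\le C\rho^n\le Cr\int_{B_\rho(x)}(w^2+|\nabla w|^2).
\]
We conclude by the Vitali covering lemma.
\end{proof}

In the next two lemmas $S=F_a$ is a reference set and $\E$ is the excess of the triple. We assume $\E\le\eps_2$ for a small constant $\eps_2$. Then $\mu(\T)\le C$ by \eqref{eq:excess}.

\begin{lemma}\label{lem:lip}
There is $f:\Sigma\to\R$ with
\[
\operatorname{Lip}f\le C,\qquad\|f\|_{H^1(\Sigma)}^2\le C\E,\qquad\|f\|_\infty\le C\E^{\frac1{n+2}},
\]
such that $G=F_{a+f}$ and $\Gamma=\pa G$ satisfy
\[
\Ha^n(\pa^*E\Delta\Gamma)+\mu(\T\setminus\Gamma)\le C\E,\qquad|E\Delta G|\le C\E^{1+\frac1n}.
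\]
\end{lemma}

\begin{proof}
By \eqref{eq:coerc}, the part of $\pa^*E$ in $\{|s|\ge\ell\}$ has measure at most $C\E$. Let $\mathcal M=\pa^*E\cap\{|s|<\ell\}$, and let $e$ be the image under $\pi$ of $(1-\xi\cdot\nu_E)\Ha^n\llcorner\mathcal M$. We call $\{x\}\times\{|s|<\ell\}$ the column over $x$. For almost every $x$, the slice of $E$ in this column is a finite union of intervals. Their interior endpoints are the points of $\mathcal M$ in the column, and the sign of $\nu_E\cdot\pa_z$ at these points alternates (Vol'pert's theorem, see \cite[Section 3.11]{AFP}). So the number of points with $\nu_E\cdot\pa_z\ge\frac12$ exceeds the number of the other points by at most one. At the other points $1-\xi\cdot\nu_E\ge c$. The area formula therefore gives, for Borel sets $A\subset\Sigma$,
\begin{equation}\label{eq:column}
\Ha^n(\mathcal M\cap\pi^{-1}A)\le C\Ha^n(A)+Ce(A).
\end{equation}

Put $f_0(x)=\int_{-\ell}^\ell(\chi_E-\chi_S)\,ds$. The level sets of $s$ are orthogonal to $\nn$, and so
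\[
|Df_0|(A)\le C\int_{\mathcal M\cap\pi^{-1}A}|\nu_E-\nn|\le Ce(A)^{1/2}\big(\Ha^n(A)+e(A)\big)^{1/2}.
\]
Let $K$ be the set of Lebesgue points $x$ of $f_0$ such that the description above holds, the slice is $\{s<f_0(x)\}$ with $|f_0(x)|<\ell$, and $e(B_\rho(x))\le\rho^n$ for all $\rho$. A slice which is not of this form either has an endpoint with $\nu_E\cdot\pa_z<0$, or it is empty or full. In the latter case the column contributes at least $c$ to the last integral in the first line of \eqref{eq:excess}. Together with the weak type estimate for the maximal function of $e$, this gives $\Ha^n(\Sigma\setminus K)\le C\E$.

The maximal function of $|Df_0|$ is bounded on $K$, so $f_0|_K$ is Lipschitz with constant $C$. Let $f$ be a Lipschitz extension of it with $|f|\le\ell$. Over $K$ the sets $\mathcal M$ and $\Gamma$ coincide and have almost everywhere the same normal. Hence $\int_K(f^2+|\nabla f|^2)\le C\E$. Over $\Sigma\setminus K$ we use the Lipschitz bound and \eqref{eq:column}. This proves the bounds on $\|f\|_{H^1}$ and $\Ha^n(\pa^*E\Delta\Gamma)$. The bound on $\mu$ follows since $\mu(\T)-P(E)\le\E$, and the bound on $\|f\|_\infty$ follows by interpolation. Finally, $|E\Delta G|\le\frac12$ and $P(E\Delta G)\le\Ha^n(\pa^*E\Delta\Gamma)$, so the isoperimetric inequality gives the last estimate.
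\end{proof}

In the coordinates $(x,s)$ we define $\Psi(x,s)=(x,s+f(x)\omega(s))$, and we extend $\Psi$ to $\T$ by the identity. It is uniformly bi-Lipschitz, $\Psi(S)=G$, and
\begin{equation}\label{eq:Psi}
\|\Psi-\mathrm{id}\|_{H^1}+\|\Psi^{-1}-\mathrm{id}\|_{H^1}\le C\E^{1/2}.
\end{equation}
The function $v_\Gamma=v\circ\Psi^{-1}$ satisfies $\|v_\Gamma\|_{W^{1,\infty}}\le C$. It equals $\HH_S(x)$ at the point of $\Gamma$ over $x$, where we regard $\HH_S$ as a function on $\Sigma$.

\begin{lemma}\label{lem:pot}
Let $\tilde u=\tilde u(E|S)$, $\D=\D(E,u|S)$ and $w=u-v_\Gamma$. Then
\[
\|\nabla(\tilde u-v_\Gamma)\|^2\le C\E\qquad\text{and}\qquad\|w\|_{H^1}^2\le C(\E+\D).
\]
\end{lemma}

\begin{proof}
Let $\psi\in H^1(\T)$ have mean zero. By \eqref{eq:divB}, \eqref{eq:utilde} and Lemma \ref{lem:lip},
\[
\Big|\int\nabla\tilde u\cdot\nabla\psi+\int_G\Div(\psi\B)\Big|\le C\big(|E\Delta G|^{1/2}+|\beta|\big)\|\nabla\psi\|\le C\E^{1/2}\|\nabla\psi\| .
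\]
By \eqref{eq:flux} and a change of variables,
\[
\int_G\Div(\psi\B)=\int_{\pa S}V_S\,\psi\circ\Psi=-\int\nabla v\cdot\nabla(\psi\circ\Psi)=-\int A\nabla v_\Gamma\cdot\nabla\psi ,
\]
where $A=(D\Psi D\Psi^T/\det D\Psi)\circ\Psi^{-1}$. We have $\|A-\mathrm{Id}\|\le C\E^{1/2}$ by \eqref{eq:Psi}, and $\nabla v_\Gamma$ is bounded. This gives the first estimate, and with it $\|\nabla w\|^2\le C(\E+\D)$.

It remains to bound the mean of $w$. Put $y=\Div\Y-\xi\cdot D\Y\xi$. Then $|\Div_p\Y-y\,\xi\cdot p|\le C(1-\xi\cdot p)^{1/2}$. By \eqref{eq:GT} and \eqref{eq:coerc},
\[
\int_E\Div(u\Y)=\int_E\Div(y\xi)+O(\E^{1/2})=\int_{\pa S}\Div_\tau\Y+O(\E^{1/2})=\int_\Sigma\HH_S\,dx+O(\E^{1/2}).
\]
Also $\int_E\Div(v_\Gamma\Y)=\int_\Sigma\HH_S\,dx+O(\E)$ by \eqref{eq:flux}. Thus $|\int_E\Div(w\Y)|\le C\E^{1/2}$. Since $\int_E\Div\Y\ge c$, the Poincar\'e inequality gives $|\int w|\le C(\E^{1/2}+\|\nabla w\|)$.
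\end{proof}

\section{Stability estimate}\label{sec:stab}

In this section we prove Proposition \ref{prop:stab}. We write $\E(t)=\E(t|S(t))$ and $\tilde u(t)=\tilde u(E(t)|S(t))$, and we put
\[
\D(t)=\D(E(t),u(t)|S(t)),\qquad\D^h(t)=\D(E^h(t),u^h(t)|S(t)).
\]
The function $\E(t)$ is the sum of a nonincreasing function and a continuous one. By a continuity argument, with $\eps_1$ small compared to $\eps_2$, we may therefore assume that $\E(t)\le\eps_2$ on $[t_1,t_2]$.

\subsection{The excess inequality}

\begin{lemma}\label{lem:ineq}
Let $R(t)=\int_\T\nabla(\phi-\tilde u)\cdot\nabla(u-\tilde u)$. For every $t'\in(t_1,t_2]$,
\[
\E(t')+\frac14\int_{t_1}^{t'}\Big(\D+\liminf_{h\to0}\D^h\Big)dt\le\E(t_1)+\int_{t_1}^{t'}(C\E+R)\,dt .
\]
\end{lemma}

\begin{proof}
We test the minimality of $E^h_k$ with a transported copy of $E^h_{k-1}$. Let $t=(k-1)h$ with $[t,t+h]\subset[t_1,t_2]$, and write $E=E^h_{k-1}$ and $\E_k=\E(E^h_k|S(kh))$.

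\textbf{Step 1:} Let $\Phi_\tau$ be the flow of the time dependent field $\B$ from time $t$ to time $t+\tau$, so that $\Phi_\tau(S(t))=S(t+\tau)$. We claim that
\begin{equation}\label{eq:transport}
\E(\Phi_\tau(E)|S(t+\tau))\le(1+Ch)\E_{k-1}\qquad\text{for }0\le\tau\le h .
\end{equation}
By a change of variables, the left hand side equals $\int_{\pa^*E}e_\tau(y,\nu_E)+\int(\chi_E-\chi_{S(t)})\vartheta_\tau$, where
\[
e_\tau(y,p)=|M_\tau p|-\xi(\Phi_\tau(y),t+\tau)\cdot M_\tau p,\qquad\vartheta_\tau(y)=\vartheta\big(s(\Phi_\tau(y),t+\tau)\big)\det D\Phi_\tau(y),
\]
and $M_\tau=\operatorname{cof}D\Phi_\tau(y)$. For every $\tau$ the function $e_\tau$ is nonnegative on $\T\times\Sp^n$ and vanishes on $\mathcal N=\{(y,\nu_{S(t)}(y)):y\in\pa S(t)\}$. Its gradient thus vanishes on $\mathcal N$ as well, and both properties pass to $\pa_\tau e_\tau$. Since $m\ge8$, the second derivatives of $\pa_\tau e_\tau$ are bounded. Hence $|\pa_\tau e_\tau|\le C\dist(\cdot,\mathcal N)^2\le Ce_0$ by \eqref{eq:coerc}. Similarly, $\vartheta_\tau$ vanishes on $\pa S(t)$, so $|\pa_\tau\vartheta_\tau|\le C|\vartheta_0|$. This proves \eqref{eq:transport}.

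\textbf{Step 2:} We restore the volume. By \eqref{eq:divB} and \eqref{eq:transport}, the volumes of $\Phi_h(E)$ and $E$ differ by at most $Ch\E_{k-1}$. Let $\Theta_\sigma$ be the flow of the field $\Y(\cdot,t)$. There is $\sigma$ with $|\sigma|\le Ch\E_{k-1}$ such that $\hat E=\Theta_\sigma(\Phi_h(E))$ has volume $|E|$. The map $\Theta_\sigma$ changes the excess by at most $C|\sigma|$, and so
\begin{equation}\label{eq:hatE}
\E(\hat E|S(kh))\le(1+Ch)\E_{k-1}.
\end{equation}
Let $\hat u_k$ solve $h\Delta\hat u_k=\chi_{\hat E}-\chi_E$. For $\psi\in H^1(\T)$,
\[
-\int\nabla\hat u_k\cdot\nabla\psi=\frac1h\int_0^h\!\int_{\Phi_\tau(E)}\Div(\psi\B)\,d\tau+\frac1h\int_0^\sigma\!\int_{\Theta_\tau(\Phi_h(E))}\Div(\psi\Y)\,d\tau .
\]
As $h\to0$, all sets on the right differ from $E(t)$ by a set of measure $o(1)$, uniformly in $t$. The choice $\psi=1$ shows that $\sigma/h=\beta+o(1)$, where $\beta$ is the number associated with $E(t)$ and $S(t)$. Comparing with \eqref{eq:utilde}, we obtain $\|\nabla(\hat u_k-\tilde u(t))\|=o(1)$ uniformly in $t$. In the same way $\tilde u(E^h(t)|S(t))\to\tilde u(t)$ in $H^1$ uniformly, and $\tilde u(t)$ is continuous in $H^1$.

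\textbf{Step 3:} Write $u_k=u^h_k$. By minimality, $P(E^h_k)+\frac h2\|\nabla u_k\|^2\le P(\hat E)+\frac h2\|\nabla\hat u_k\|^2$. Moreover $\chi_{E^h_k}-\chi_{\hat E}=h\Delta(u_k-\hat u_k)$. With $\phi$ taken at time $kh$, the second line of \eqref{eq:excess} gives
\begin{align*}
\frac{\E_k-\E(\hat E|S(kh))}h&\le\frac12\|\nabla\hat u_k\|^2-\frac12\|\nabla u_k\|^2+\int\nabla\phi\cdot\nabla(u_k-\hat u_k)\\
&=-\frac12\|\nabla(u_k-\hat u_k)\|^2+\int\nabla(\phi-\hat u_k)\cdot\nabla(u_k-\hat u_k).
\end{align*}
We insert \eqref{eq:hatE}, sum over the steps contained in $[t_1,t']$, and let $h\to0$. At the first grid point the excess is at most $\E(t_1)+o(1)$, because the perimeter is nonincreasing. The sum of the last terms converges to $\int R\,dt$, since each is the product of a strongly and a weakly convergent factor. The lower limit of $\sum h\|\nabla(u_k-\hat u_k)\|^2$ is at least $\int\D\,dt$ by weak lower semicontinuity. It is also at least $\int\liminf\D^h\,dt$ by Fatou's lemma. The claim follows.
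\end{proof}

\subsection{The capacity estimate}
Proposition \ref{prop:stab} follows from Lemma \ref{lem:ineq}, Gronwall's lemma and the next estimate.

\begin{lemma}
For almost every $t$ we have $R\le\frac14\D+C\E$.
\end{lemma}

\begin{proof}
Fix $t$ at which \eqref{eq:limit} holds and write $E=E(t)$. We apply Lemmas \ref{lem:lip} and \ref{lem:pot} to the triple $(E,\V_t,u(t))$.

\textbf{Step 1:} Let $g\in H^1(\T)\cap L^\infty$ have approximate limit zero at every point of $\pa^*E$. We claim that
\begin{equation}\label{eq:fine}
\int\nabla g\cdot\nabla(u-\tilde u)=0 .
\end{equation}
By the product rule in $BV$ \cite[Theorem 3.84]{AFP}, the functions $g\chi_E$ and $g(1-\chi_E)$ belong to $H^1(\T)$. If $\psi$ is the positive or the negative part of $g\chi_E$, then $\tau\mapsto\int_{E(\tau)}\psi$ has a maximum at $\tau=t$. If $\psi$ is the positive or the negative part of $g(1-\chi_E)$, it has a minimum there. By \eqref{eq:limit} this function is differentiable at $t$, with derivative $-\int\nabla u\cdot\nabla\psi$. Thus $\int\nabla u\cdot\nabla g=0$. By \eqref{eq:utilde} we also have $\int\nabla\tilde u\cdot\nabla g=-\int_\T\Div\big(g\chi_E(\B+\beta\Y)\big)=0$.

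\textbf{Step 2:} Put $q=(\phi-v)\circ\Psi^{-1}$, so that
\[
\phi-\tilde u=q+(\phi-\phi\circ\Psi^{-1})+(v_\Gamma-\tilde u).
\]
The gradients of the last two terms have norm at most $C\E^{1/2}$, by \eqref{eq:Psi} and Lemma \ref{lem:pot}. Therefore
\begin{equation}\label{eq:R}
R\le\int\nabla q\cdot\nabla(u-\tilde u)+C\E^{1/2}\D^{1/2}.
\end{equation}
The function $q$ is Lipschitz with constant $C$ and vanishes on $\Gamma$. Hence $|q|\le Cd$, where $d=\dist(\cdot,\Gamma)$. We now modify $q$ so that it vanishes on all of $\pa^*E$.

Let $r$ be a small constant, to be chosen, and let $Q$ be as in Lemma \ref{lem:dens} with $w=u-v_\Gamma$. Put $K=\{x\in\pa^*E\setminus\Gamma:Q(x)\le c_0\}$ and
\[
\eta_1=\min\Big\{1,\Big(2-\frac{8\dist(\cdot,K)}d\Big)_+\Big\},\qquad\eta_2=\min\Big\{1,\frac Q{c_0}\Big\},
\]
with $\eta_1=0$ on $\Gamma$, and $\eta_1\equiv0$ if $K$ is empty. Since $|\nabla\eta_1|\le C/d$, the function $q\eta_1$ is Lipschitz with a constant independent of $r$. It vanishes outside $U=\bigcup_{x\in K}B_{d(x)/2}(x)$. Each of these balls is disjoint from $\Gamma$, and by Lemma \ref{lem:dens}(i) its $\mu$-measure is at least $c_0\min\{r,d(x)/2\}^n\ge c(r)d(x)^{n+1}$. The Vitali lemma and Lemma \ref{lem:lip} give
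\[
|U|\le C(r)\mu(\T\setminus\Gamma)\le C(r)\E .
\]

Let $g=q(1-\eta_1)(1-\eta_2)$. This function tends to zero at the points of $\Gamma$. It vanishes near every point of $K$ and in the open set $\{Q>c_0\}$. These three sets cover $\pa^*E$, so \eqref{eq:fine} applies. Since $q-g=q\eta_1+q(1-\eta_1)\eta_2$, Lemmas \ref{lem:dens} and \ref{lem:pot} give
\[
\|\nabla(q-g)\|\le C|U|^{1/2}+C\|Q\|_{H^1}\le C(r)\E^{1/2}+Cr\D^{1/2},
\]
where $C$ does not depend on $r$. By \eqref{eq:fine} and \eqref{eq:R} we obtain $R\le Cr\D+C(r)\E^{1/2}\D^{1/2}$. We fix $r$ with $Cr\le\frac18$ and use Young's inequality.
\end{proof}

\section{Excess decay}\label{sec:decay}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:decay}}]
Here $\mu=\Ha^n\llcorner\pa^*E$. Let $f$, $G$, $\Gamma$ and $w$ be as in Lemmas \ref{lem:lip} and \ref{lem:pot}. We use the assumption $Z\le r^\kappa$ and the smallness of $r$ without further mention. By these lemmas and the trace inequality,
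\begin{equation}\label{eq:basic}
\|f\|_\infty\le r^2,\qquad\|f\|_{H^1}^2+\|w\|_{H^1}^2+\|w\|_{L^2(\Gamma)}^2+\Ha^n(\pa^*E\Delta\Gamma)\le CZ .
\end{equation}
Since $\int_{E\Delta G}(|u|+|\nabla u|)\le C|E\Delta G|+C|E\Delta G|^{1/2}\|w\|_{H^1}\le CZ^{1+\frac1{2n}}$, the identity \eqref{eq:GT} gives
\begin{equation}\label{eq:GTgraph}
\Big|\int_{\pa^*E}\Div_\tau X-\int_\Gamma(\HH_S+w)X\cdot\nu_G\Big|\le CrZ\|X\|_{C^1}.
\end{equation}

\textbf{Step 1:} We construct $g$. Write $P(F_a)=\int_\Sigma J(x,a,\nabla a)\,dx$, where $J(x,z,p)$ is smooth and $J_{pp}>0$. Take $X=\psi(x)\omega(s)\pa_z$ with $\psi\in C^1(\Sigma)$. In \eqref{eq:GTgraph} we may replace $\pa^*E$ by $\Gamma$ at the cost of $CZ\|\psi\|_{C^1}$. This gives
\[
\int_\Sigma(J_p\cdot\nabla\psi+J_z\psi)=\int_\Sigma(\HH_S+w)\,j\,\psi+O(Z\|\psi\|_{C^1}),
\]
where $J_p$, $J_z$, $j$ and $w$ are evaluated along the graph of $a+f$. Along the graph of $a$ the same identity holds with $w=0$ and no error. We subtract the two, expand $J_p$ to first order, and integrate the term $J_{pz}f\cdot\nabla\psi$ by parts. With $A=J_{pp}(x,a,\nabla a)$, \eqref{eq:basic} yields
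\begin{equation}\label{eq:lin}
\Big|\int_\Sigma A\nabla f\cdot\nabla\psi+f\psi\Big|\le CZ^{1/2}\|\psi\|_{L^2}+CZ\|\psi\|_{C^1}.
\end{equation}

Let $g=e^{r^2\Delta_\Sigma}f$. Given $\varphi\in L^2(\Sigma)$, let $\psi$ solve $-\Div(A\nabla\psi)+\psi=\Delta_\Sigma e^{r^2\Delta_\Sigma}\varphi$. The right hand side has norm at most $C\|\varphi\|_{L^2}$ in $H^{-2}$, and at most $Cr^{-2-n/2}\|\varphi\|_{L^2}$ in $L^\infty$. By elliptic regularity, the same bounds hold for $\|\psi\|_{L^2}$ and $\|\psi\|_{C^1}$, respectively. The integral in \eqref{eq:lin} equals $\int\varphi\Delta_\Sigma g$, and so $\|\Delta_\Sigma g\|_{L^2}\le CZ^{1/2}$. Together with the usual estimates for the heat semigroup, this gives
\begin{equation}\label{eq:g}
\|g\|_{H^2}\le CZ^{1/2},\qquad\|f-g\|_{L^2}\le CrZ^{1/2},\qquad\|g\|_{C^l}\le C_lr^{-l-\frac n2}Z^{1/2}.
\end{equation}
In particular $\|g\|_m\le r^2$.

From now on $s$, $\nn$ and $\xi$ refer to $S'=F_{a+g}$. On $\Gamma$ we have $s=f-g$, hence $|s|\le2r^2$, and $|\nu_G-\nn|\le C|\nabla(f-g)|$. Moreover
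\begin{equation}\label{eq:bulk}
\int_{E\Delta S'}|\vartheta(s)|\le C\|f-g\|_{L^2}^2+C|E\Delta G|\le CrZ .
\end{equation}

\textbf{Step 2:} We estimate the height. Let $\mathcal F=\{x\in\pa^*E:\dist(x,\Gamma)>10r\}$. For $x\in\mathcal F$ we have $\mu(B_{10r}(x))\le CZ\le c_0r^n$. By Lemma \ref{lem:dens}(ii), $\mu(\mathcal F)\le CrZ$. On $\pa^*E\setminus\mathcal F$ we have $|s|\le Cr$. With \eqref{eq:basic} and \eqref{eq:g} we conclude that
\begin{equation}\label{eq:height}
\mu(\mathcal F)+\int_{\pa^*E\Delta\Gamma}|s|+\int_{\pa^*E}s^2\le CrZ .
\end{equation}

\textbf{Step 3:} We estimate the tilt $\mathsf t=1-(\nu_E\cdot\nn)^2$. Take $X=s\,\omega(s)\nn$ in \eqref{eq:GTgraph}. In $\{|s|\le\ell\}$ we have $\Div_\tau X=|\nabla s|\,\mathsf t+s\Div_\tau\nn$, and the rest of $\pa^*E$ lies in $\mathcal F$. By \eqref{eq:height},
\[
\int_{\{|s|\le\ell\}}\mathsf t\,d\mu\le C\int_\Gamma|s|\,\big|(\HH_S+w)\,\nn\cdot\nu_G-\Div_\tau\nn\big|+CrZ .
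\]
On $\Gamma$ we have $\Div_\tau\nn=\HH_{S'}(x)+O(|f-g|+|\nabla(f-g)|)$, and $\|\HH_S-\HH_{S'}\|_{L^2}\le C\|g\|_{H^2}$. So the second factor has norm at most $CZ^{1/2}$ in $L^2(\Gamma)$. The first has norm at most $CrZ^{1/2}$. Therefore
\begin{equation}\label{eq:tilt}
\int_{\{|s|\le\ell\}}\mathsf t\,d\mu\le CrZ .
\end{equation}

\textbf{Step 4:} The tilt does not see sheets with the wrong orientation. To control them, we show that $\pa^*E$ is a single sheet outside a set of measure $CrZ$.

Fix $x\in\T$, put $\gamma_r=\gamma(|\cdot-x|/r)$, and let $\xi_S$ be the field associated with $S$. By \eqref{eq:coerc},
\[
\int\gamma_r\,d\mu\le CZ+\int_E\Div(\gamma_r\xi_S)\le CZ+\int_{\pa S}\gamma_r+\frac Cr\,Z^{1/2}.
\]
Since $\pa S$ has bounded curvature, we deduce
\begin{equation}\label{eq:top}
I(x,r)\le1+Cr\qquad\text{for all }x\in\T .
\end{equation}

Let $\eta>0$ be a small constant. We call a radius $\rho\in(0,r]$ \emph{bad} for $x\in\pa^*E\setminus\mathcal F$ if
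\[
\int_{B_\rho(x)}\mathsf t\,d\mu>\eta\rho^n\qquad\text{or}\qquad\mm_w(x,\rho)>\frac\eta{\sqrt{r\rho}} .
\]
Let $\mathcal G$ be the set of points of $\pa^*E\setminus\mathcal F$ which have no bad radius. By \eqref{eq:mono} and \eqref{eq:top},
\begin{equation}\label{eq:upper}
I(x,\rho)\le1+C(\eta+r)\le\frac54\qquad\text{if no radius in $[\rho,r]$ is bad for $x$.}
\end{equation}
If $x$ has a bad radius, we choose one, $\rho$, which is larger than half of their supremum. Then $\mu(B_{5\rho}(x))\le C\rho^n$. This follows from \eqref{eq:upper} if $10\rho\le r$, and from \eqref{eq:top} and a covering otherwise. By \eqref{eq:CS},
\[
\mu(B_{5\rho}(x))\le C(\eta)\Big(\int_{B_\rho(x)}\mathsf t\,d\mu+r\int_{B_\rho(x)}(w^2+|\nabla w|^2)\Big).
\]
The Vitali lemma, \eqref{eq:basic}, \eqref{eq:height} and \eqref{eq:tilt} now give
\begin{equation}\label{eq:bad}
\mu(\T\setminus\mathcal G)\le C(\eta)rZ .
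\end{equation}

At a point $x\in\mathcal G$ we have $Q(x)\le2\eta\le c_0$. By Lemma \ref{lem:dens}(i), $\mu(B_{r^2}(x))\ge c_0r^{2n}>\mu(\T\setminus\Gamma)$. So this ball meets $\Gamma$, and $|s|\le Cr^2$ on $\mathcal G$.

We claim that $\pi$ is injective on $\mathcal G$. Suppose that $x_1\ne x_2$ are points of $\mathcal G$ in the same column. Then $\sigma=|x_1-x_2|=|s(x_1)-s(x_2)|\le Cr^2$. Choose weights $\varphi_1,\varphi_2$, depending only on $s$, with $\varphi_1+\varphi_2=1$, $\varphi_i(x_i)=1$ and $|\varphi_i'|\le2/\sigma$. Let $k$ be a large constant. For $\rho\le k\sigma$ we have $\mu(B_{2\rho}(x_i))\le C\rho^n$ by \eqref{eq:upper}. Hence
\[
\int_{B_\rho(x_i)}|\nabla_\tau\varphi_i|\,d\mu\le\frac C\sigma\int_{B_\rho(x_i)}\sqrt{\mathsf t}\,d\mu\le\frac{C\sqrt\eta}\sigma\,\rho^n .
\]
Integrating \eqref{eq:mono} over $(0,k\sigma)$, we find $I_{\varphi_i}(x_i,k\sigma)\ge1-Ck(\sqrt\eta+r)$. Moving the center from $x_2$ to $x_1$ changes $I_{\varphi_2}(\cdot,k\sigma)$ by at most $C/k$. Therefore
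\[
I(x_1,k\sigma)\ge2-\frac Ck-Ck(\sqrt\eta+r),
\]
where $C$ is independent of $k$ and $\eta$. We choose first $k$ large, then $\eta$ small and then $r_1$ small. This contradicts \eqref{eq:upper}, and the claim follows.

\textbf{Step 5:} Let $\mathcal G^-=\{x\in\mathcal G:\nu_E\cdot\nn\le-\frac9{10}\}$. On this set $\nu_E\cdot\pa_z\le-\frac12$ and $\pi$ is injective, so $\mu(\mathcal G^-)\le C\Ha^n(\pi(\mathcal G^-))$ by the area formula. For almost every $x\in\pi(\mathcal G^-)$ there are two possibilities. Either the column over $x$ contains another point of $\pa^*E$, which cannot lie in $\mathcal G$. Or the slice of $E$ is $\{s>s_0\}$ with $|s_0|\le Cr^2$, and then the column contributes at least $c$ to the integral in \eqref{eq:bulk}. By \eqref{eq:bad} and \eqref{eq:bulk}, $\mu(\mathcal G^-)\le CrZ$.

On $\mathcal G\setminus\mathcal G^-$ we have $1-\xi\cdot\nu_E\le10\,\mathsf t+s^2$. The estimate $\E(E|S')\le CrZ$ now follows from \eqref{eq:bulk}, \eqref{eq:height}, \eqref{eq:tilt} and \eqref{eq:bad}.
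\end{proof}

\section{Final regularity estimate and the proof of the main theorem}

\subsection{The iteration}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:eps}}]
We shift time so that the solution $a_0$ starts at $t_0$, and we decrease $T$ so that $\|a_0(t)\|_m\le\delta/2$ on $[t_0,t_0+T]$. By the assumptions, $\E(t_0|F)\le e_0:=C\eps$. Put
\[
e_k=2^{-k}e_0,\qquad \rho_k=e_k^{\frac1{2\kappa}},\qquad\tau_k=\sqrt{\rho_k},\qquad\alpha=\frac1{4\kappa}.
\]
Then $\sum_k(\rho_k+\tau_k)\le C\eps^\alpha$. We take $\eps_0$ so small that $e_0\le\eps_1$, $\rho_0\le r_1$, $\sum\tau_k<T/2$ and $L\sum\rho_k\le\delta/2$.

We construct times $t_k$ and smooth solutions $a_k$ on $[t_k,t_0+T]$ such that
\begin{equation}\label{eq:induction}
\E(t_k|F_{a_k(t_k)})\le e_k,\qquad0<t_{k+1}-t_k<\tau_k,\qquad\|a_{k+1}(t)-a_k(t)\|_m\le L\rho_k ,
\end{equation}
the last inequality being for $t\in[t_{k+1},t_0+T]$. Suppose that we have reached the index $k$. Then $\|a_k(t)\|_m\le\delta$, and Proposition \ref{prop:stab} applies to $S(t)=F_{a_k(t)}$. It gives
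\begin{equation}\label{eq:ek}
\E(t|F_{a_k(t)})\le Ce_k\qquad\text{for }t\in[t_k,t_0+T].
\end{equation}
It also gives a time $t_{k+1}\in(t_k,t_k+\tau_k)$ at which, along a subsequence of $h$,
\[
\E(E^h|S)+\D(E^h,u^h|S)\le Z:=Ce_k/\tau_k .
\]
For $\eps_0$ small, $Z\le\rho_k^\kappa$. We apply Theorem \ref{thm:decay} with $r=\rho_k$ to the discrete sets $E^h(t_{k+1})$. The resulting functions subconverge smoothly to some $g$ with $\|g\|_m\le\rho_k$, and
\[
\E(t_{k+1}|F_{a_k(t_{k+1})+g})\le C\rho_kZ\le C\sqrt{\rho_k}\,e_k\le e_{k+1}
\]
for $\eps_0$ small. The left hand side depends on the flow only through $E(t_{k+1})$ and $\bar P(t_{k+1})$, so the subsequences play no further role. Let $a_{k+1}$ be the solution with value $a_k(t_{k+1})+g$ at time $t_{k+1}$. By Proposition \ref{prop:ES} it satisfies \eqref{eq:induction}.

The times $t_k$ increase to a limit $t_\infty\le t_0+C\eps^\alpha$. On $[t_\infty,t_0+T]$ the solutions $a_k$ converge in $C^{m,1/2}$, uniformly in time, to a classical solution $a$ with $\|a(t)-a_0(t)\|_m\le C\eps^\alpha$. This solution is smooth for $t>t_\infty$ by Proposition \ref{prop:ES}. We let $k\to\infty$ in \eqref{eq:ek}. By \eqref{eq:coerc} we get $E(t)=F_{a(t)}$, and then the formula for $\E(t|\cdot)$ gives $\bar P(t)=P(E(t))$.
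\end{proof}

\subsection{Smooth cluster points}
Let $F$ be smooth with constant mean curvature. We recall the \L ojasiewicz--Simon inequality \cite{Sim}, in its form with a constraint \cite{Rupp}. There are $\theta\in(0,\frac12]$ and $C$ such that, if $\|a\|_{C^3}$ is small and $|F_a|=|F|$, then
\begin{equation}\label{eq:LS}
\big(P(F_a)-P(F)\big)_+^{1-\theta}\le C\inf_{\lambda\in\R}\|\HH_{F_a}-\lambda\|_{L^2(\pa F_a)}.
\end{equation}
If $F$ is a union of equal balls with disjoint closures, then \eqref{eq:LS} holds with $\theta=\frac12$, and only this case is needed for Theorem \ref{mainthm}. Indeed, by \cite[Theorem 1.3]{MPS}, a set $E'$ which is $C^1$-close to a ball satisfies $P(E')-P(B')\le C\inf_\lambda\|\HH_{E'}-\lambda\|^2_{L^2}$, where $B'$ is a ball with $|B'|=|E'|$. We apply this to each component of $F_a$. By concavity, the perimeters of the balls $B'$ add up to at most $P(F)$.

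\begin{proof}[\textbf{Proof of Theorem \ref{thm:cluster}}]
By monotonicity, $e(t):=\bar P(t)-P(F)$ decreases to zero. We apply Theorem \ref{thm:eps} at the times $t_j$ and let $j\to\infty$. This shows that the classical solution starting from $F$ has constant perimeter. Its potential is therefore constant. So $F$ has constant mean curvature and $a_0\equiv0$.

Take $m=8$. Fix $\eps\le\eps_0$ so small that $C\eps^\alpha<T/2$ and that \eqref{eq:LS} holds whenever $\|a\|_{C^3}\le C\eps^\alpha$. For $j$ large, let $[t_j,\bar t\,)$ be the maximal interval on which $|E(t)\Delta F|<\eps$. By Theorem \ref{thm:eps}, the flow is a smooth solution on $[t_j+T/2,\bar t\,)$, with $\bar P(t)=P(E(t))$ and with \eqref{eq:LS} valid. On this interval the classical potential $u$ satisfies $e'=-\|\nabla u\|^2$ and $\|\pa_t\chi_E\|_{-1}=\|\nabla u\|$. By \eqref{eq:LS} and the trace inequality, $e^{1-\theta}\le C\|\nabla u\|$. Hence $\|\nabla u\|\le-C(e^\theta)'$ as long as $e>0$, while the flow is stationary once $e=0$. Integrating, we get
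\begin{equation}\label{eq:length}
\|\chi_{E(t')}-\chi_{E(t)}\|_{-1}\le Ce(t)^\theta\qquad\text{for }t_j+T/2\le t\le t'<\bar t .
\end{equation}
On $[t_j,t_j+T/2]$ the displacement in $\|\cdot\|_{-1}$ is at most $Ce(t_j)^{1/2}$ by \eqref{eq:diss}. By \eqref{eq:interp} we thus have $|E(t)\Delta F|\le\eps/2$ on $[t_j,\bar t\,)$ for $j$ large, and so $\bar t=\infty$.

Now \eqref{eq:length} gives $|E(t)\Delta F|\le Ce(t)^{2\theta/3}\to0$ for large $t$. Theorem \ref{thm:eps}, applied for each $m$, gives convergence in $C^m$. If $\theta=\frac12$, then $e'\le-ce$. In this case $e(t)$ and $|E(t)\Delta F|$ decay exponentially, and so does the bound $C\eps^\alpha$ of Theorem \ref{thm:eps}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:balls}
It remains to identify the cluster points of the flow and to show that no perimeter is lost at infinity. For $n\le2$ the cluster points were identified in \cite{JMOS,JMPS}. We give an argument which works in all dimensions.

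\begin{proposition}\label{prop:balls}
For every $M$ there is $r_0>0$ such that the following holds for a flat flow with $|E_0|=|B_r|$, $P(E_0)\le Mr^n$ and $r\le r_0$. Every $L^1$-cluster point $F$ of $E(t)$ as $t\to\infty$ is a finite union of disjoint open balls of equal radius, and $P(F)=P_\infty:=\lim_{t\to\infty}\bar P(t)$.
\end{proposition}

\begin{proof}
Write $d=n+1$, and let $E(t_j)\to F$ with $t_j\to\infty$. By \eqref{eq:diss} and \eqref{eq:interp} we can choose discrete sets $\Omega_j=E^{h_j}(t_j')$, with $t_j'\in[t_j+1,t_j+2]$ and potentials $u_j$, such that
\[
\Omega_j\to F,\qquad P(\Omega_j)\to P_\infty,\qquad\|\nabla u_j\|\to0 .
\]
By \eqref{eq:mean} we may assume that $w_j=u_j-\lambda\to0$ in $H^1$, for a constant $|\lambda|\le C(M)/r$. We may also assume that $\mu_j=\Ha^n\llcorner\pa^*\Omega_j\rightharpoonup\mu$.

\textbf{Step 1:} We apply Lemma \ref{lem:dens}(ii) with the radius $\rho=c(M)r$. The set of points of $\pa^*\Omega_j$ with $\mu_j(B_{10\rho}(x))\le c_0\rho^n$ has $\mu_j$-measure $o(1)$. The remaining points can be covered by $C(M)$ balls of radius $20\rho$. So the support of $\mu$ is covered by $C(M)$ closed balls of this radius. If $r_0$ is small, then after a translation $\mu$ vanishes in a connected neighborhood $\mathcal O$ of the boundary of the unit cube, with $|\mathcal O|\ge c(M)>|F|$. Then $\chi_F$ is constant in $\mathcal O$, hence zero. We test \eqref{eq:EL} with a periodic field equal to $x$ outside a compact subset of $\mathcal O$, and let $j\to\infty$. This gives $nP_\infty=d\lambda|F|$. Thus $\lambda>0$, and
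\begin{equation}\label{eq:Poh}
c_*:=\frac{|F|}{P_\infty}=\frac n{d\lambda}.
\end{equation}

\textbf{Step 2:} We drop the index $j$ for a moment. Let $\psi\in H^1_0(\Omega)$ solve $-\Delta\psi=1$. Since $|\Omega|\le\frac12$, we have $0\le\psi\le C$. The function $\psi$ is $C^2$ up to the regular part of $\pa\Omega$, where $\nabla\psi=-|\nabla\psi|\nu_\Omega$. The singular set has dimension at most $n-7$. So there are cut-off functions $\eta$, vanishing near it, with $\eta\to1$ outside it and $\|\nabla\eta\|_{L^4}\to0$. If $n\le6$ we take $\eta=1$. In this step all norms of $\psi$ are taken in $\Omega$.

Put $\mathsf A=\|\eta^2\nabla^2\psi\|_{L^2}$. Integrating by parts and using $\psi\le C$, we find
\begin{equation}\label{eq:GN}
\|\eta\nabla\psi\|_{L^4}^2\le C\big(\mathsf A+\|\nabla\eta\|_{L^4}^2\big),\qquad\|w\nabla\psi\|_{L^2}\le C\|w\|_{H^1},
\end{equation}
where the second inequality comes from testing the equation with $w^2\psi$. The field $\nabla^2\psi\nabla\psi+\nabla\psi$ has divergence $|\nabla^2\psi|^2-1$. Its normal component on $\pa^*\Omega$ is $-\HH_\Omega|\nabla\psi|^2=-(\lambda+w)|\nabla\psi|^2$. We integrate its divergence against $\eta^4$, and use
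\[
\int_{\pa^*\Omega}w\eta^4|\nabla\psi|^2=-\int_\Omega\Div\big(w\eta^4|\nabla\psi|\nabla\psi\big).
\]
By \eqref{eq:GN}, and since $w$ is bounded for each $j$, we obtain
\[
\Big|\mathsf A^2+\lambda\int_{\pa^*\Omega}\eta^4|\nabla\psi|^2-\int_\Omega\eta^4\Big|\le C\|w\|_{H^1}(1+\mathsf A)+C_j\|\nabla\eta\|_{L^4}(1+\mathsf A)^{3/2}.
\]
Since $\lambda>0$, the quantity $\mathsf A$ stays bounded as $\eta\to1$. Hence $\|\nabla^2\psi\|_{L^2}+\|\nabla\psi\|_{L^4}\le C$ uniformly in $j$. From now on the same cut-offs show that the singular set does not contribute to integrations by parts. As $j\to\infty$ we have
\[
\int_\Omega|\nabla^2\psi|^2+\lambda\int_{\pa^*\Omega}|\nabla\psi|^2=|F|+o(1),\qquad\int_{\pa^*\Omega}|\nabla\psi|=|F| .
\]
Now $|\nabla^2\psi+\mathrm{Id}/d|^2=|\nabla^2\psi|^2-1/d$. Expanding the square and using \eqref{eq:Poh}, we conclude that
\begin{equation}\label{eq:rigid}
\int_{\Omega_j}\Big|\nabla^2\psi_j+\frac{\mathrm{Id}}d\Big|^2+\lambda\int_{\pa^*\Omega_j}(|\nabla\psi_j|-c_*)^2\to0 .
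\end{equation}

\textbf{Step 3:} Extend $\psi_j$ by zero. Then
\[
D\nabla\psi_j=\chi_{\Omega_j}\nabla^2\psi_j\,dx+|\nabla\psi_j|\,\nu_{\Omega_j}\otimes\nu_{\Omega_j}\,\mu_j .
\]
So $\nabla\psi_j$ is bounded in $BV\cap L^4$, and a subsequence of $\psi_j$ converges in $H^1$ to some $\psi\ge0$. By \eqref{eq:rigid},
\begin{equation}\label{eq:psi}
\Big|D^2\psi+\chi_F\frac{\mathrm{Id}}d\Big|\le c_*\mu,\qquad\Delta\psi=-\chi_F+c_*\mu .
\end{equation}
The function $|\nabla\psi_j|^2+\frac2d\psi_j-c_*^2\chi_{\Omega_j}$ vanishes outside $\Omega_j$, and by \eqref{eq:rigid} its total variation tends to zero. Hence
\[
|\nabla\psi|^2+\frac2d\psi=c_*^2\chi_F .
\]
In particular $\psi$ is Lipschitz, and $F=\{\psi>0\}$ up to a null set.

The identity $\int|\nabla\psi_j|^2=\int\psi_j$ passes to the limit. Testing the equation in \eqref{eq:psi} with $\psi$, we therefore get $\int\psi\,d\mu=0$. Thus $\nabla^2\psi=-\mathrm{Id}/d$ in the open set $\{\psi>0\}$. Since $\psi=0$ in $\mathcal O$, we may regard this set as a subset of $\R^d$. On each of its components $\psi=(\varrho^2-|x-x_i|^2)/(2d)$ for some $x_i$ and $\varrho$. The component is then the ball $B_\varrho(x_i)$, and $\varrho=dc_*$. Finally, $P(F)=d|F|/\varrho=P_\infty$ by \eqref{eq:Poh}.
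\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mainthm}}]
Let $r_0$ be as in Proposition \ref{prop:balls}. Choose $t_j\to\infty$ realizing the lower limit in \eqref{eq:threshold}, such that $E(t_j)$ converges in $L^1$ to a set $F$. By Proposition \ref{prop:balls}, $F$ is a union of $N$ equal balls and $\bar P(t_j)\to P(F)=N^{\frac1{n+1}}P(B_r)$. The lower semicontinuity of the perimeter and \eqref{eq:threshold} force $N=1$. So $F=B_r(x_0)$, and the claim follows from Theorem \ref{thm:cluster}.

Under the alternative assumption, $F$ is a smooth set. By Proposition \ref{prop:balls} its balls are equal and $\bar P(t_j)\to P(F)$, so Theorem \ref{thm:cluster} applies again.
\end{proof}

\end{document}
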